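\documentclass[11pt, twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\newtheorem{assump}[theor]{Assumption}
\newtheorem{termin}[theor]{Terminology and notation}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\mbbF}{\mathbb{F}}

\title[Endomorphisms and automorphisms of partial orders]
{Partial orders in which almost all \\ endomorphisms are automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Automorphism Conjecture of Rival and Rutkowski says that the automorphisms
of a large finite partial order form a vanishing proportion of its
order-preserving self-maps. We disprove it. For every large $n$ there is a
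graded partial order with $n$ elements and bounded height in which all but a
proportion $n^{-cn}$ of the order-preserving self-maps are automorphisms.
This rate is optimal apart from the value of $c > 0$. Moreover, every rational
number in $(0,1]$ is the limit of the proportion of automorphisms along some
sequence of graded partial orders of bounded height. All of these results come
from one construction, in which the symmetries act on small pieces attached to
a large skeleton, and the maps that move the skeleton are too few to matter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{introduction}

\noindent
An {\em endomorphism} of a partially ordered set, or {\em poset}, $P$ is a map
$f : P \to P$ such that $u \leq v$ implies $f(u) \leq f(v)$. Duffus, R\"odl,
Sands and Woodrow \cite{DRSW} showed that a poset with $n \geq 3$ elements has
at least $2^{2n/3}$ endomorphisms, while by a theorem of Pr\"omel \cite{Pro}
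almost all finite posets have only one automorphism. Rival and Rutkowski
\cite{RR} conjectured that automorphisms are rare among the endomorphisms of
{\em every} large poset. That is, if
\[
\rho(n) \ = \ \max_{|P| = n} \ \frac{|\Aut(P)|}{|\End(P)|},
\]
then $\rho(n) \to 0$ as $n \to \infty$. This is known as the
{\em Automorphism Conjecture}; see Schr\"oder's book \cite{Sch16} for a discussion.

The conjecture has been confirmed for lattices \cite{LW}, cycle-free orders
\cite{LRZ}, series-parallel orders \cite{Sch05}, interval orders and orders of
dimension two \cite{Sch21}, graded posets whose levels have at most four
elements \cite{BM}, and posets of width at most eleven \cite{Sch22}. To our
knowledge the general case has remained open. We show that the conjecture is
false, and that in fact $\rho(n) \to 1$.

The plan of the proof has a parallel in the work of Ahlman and Koponen \cite{AK}
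on nonrigid finite structures, which extends results of Cameron \cite{Cam} on
graphs. They first show that symmetries with large support make a negligible
contribution. They then divide the remaining structures into classes inside
which the choices are essentially independent, and they compare the exponents
in the resulting product formulas. Rational limits arise from the dominating
classes. We use none of their theorems, but our argument has similar steps with the
roles exchanged: the structure is fixed and its self-maps are counted. The
endomorphisms of our posets will either be supported on certain small pieces,
on which they act independently, or move a large part of a skeleton. We
arrange that the first kind dominates.

To state the results, recall that the {\em height} of a poset is one less than
the largest size of a chain, and that a poset is {\em graded} if all its maximal
chains have the same size.

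\begin{theor}\label{main}
For every $0 < \varepsilon < 1$ there are $h \in \mathbb{N}$ and $c > 0$ such
that, for all sufficiently large $n$, some connected graded poset $P$ with $n$
elements and height $h$ satisfies
\[
|\Aut(P)| \ \geq \ n^{cn} \qquad \text{and} \qquad
\big|\End(P) \setminus \Aut(P)\big| \ \leq \ |\Aut(P)|^{\varepsilon}.
\]
\end{theor}

\noindent
This determines $\log(1 - \rho(n))$ up to a constant factor.

\begin{theor}\label{rate}
There is $c > 0$ such that $n^{-n} \leq 1 - \rho(n) \leq n^{-cn}$ for all
sufficiently large $n$.
\end{theor}

\noindent
Intermediate limits occur as well.

\begin{theor}\label{limits}
There is $h \in \mathbb{N}$ with the following property. For every rational
number $0 < \alpha \leq 1$ there are connected graded posets $P_n$ of height
$h$, defined for all sufficiently large $n$, such that $|P_n| = n$ and
\[
\lim_{n \to \infty} \frac{|\Aut(P_n)|}{|\End(P_n)|} \ = \ \alpha.
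\]
\end{theor}

\begin{rem}
({\bf Height and supports})
The proof of Theorem~\ref{main} gives $h = 2s^{2s-2} + 1$ for any integer
$s > 24/\varepsilon$. We have not tried to minimise this value, but $h$ cannot
be chosen independently of $\varepsilon$, by Proposition~\ref{height}.
The group $\Aut(P)$ is generated by automorphisms which move exactly eight
elements each.
\end{rem}

\begin{rem}
({\bf Borrowed tools})
Prescribing endomorphisms by gluing gadgets into a rigid framework is a
classical method that goes back to Hedrl\'{\i}n and Pultr \cite{HP}; see also
\cite{HN}. Encoding a relational structure in a poset, with some elements held
fixed, is familiar from the work of Feder and Vardi on retraction problems
\cite{FV}. Our skeleton uses the parabola underlying the Sidon sets of
Erd\H{o}s and Tur\'an \cite{ET}, and its expansion is proved by a standard
variance computation. The new difficulty is that a poset is never rigid for
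endomorphisms, since it can always be collapsed onto a chain or a similar small
subset. The collapsing maps have to be outnumbered, and we achieve this by
letting gadgets of many different scales compete.
\end{rem}

\noindent
The article is organised as follows. Section~\ref{cells} introduces
{\em cells}, which are posets whose endomorphisms are under control once their
minimal and maximal elements are fixed. In Section~\ref{towers} we choose $s$
types of cells. Each contains a {\em tower} of gadgets, and the towers range
from tall and thin to short and wide. If a tower has $e^W$ symmetries, then it
has at most about $e^{4W}$ maps into a cell of its own type, but at most about
$e^{16W/s}$ maps into a cell of any other type. In Section~\ref{supports} we glue
many cells along a skeleton, and show that an endomorphism which moves one point
of the skeleton must move many. In Section~\ref{types} the types are
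distributed at random. As a result, such an endomorphism can send only a
fraction of about $2/s$ of the towers, counted with their weights $W$, to cells of
their own type. Section~\ref{comparing} adds up these estimates to prove
Theorems~\ref{main}--\ref{limits}. The last section gives a lower bound in terms
of the height.

\begin{termin}
All posets and digraphs are finite and nonempty. We write $[m] = \{1, \ldots, m\}$,
and $[x,y] = \{u : x \leq u \leq y\}$ for intervals of a poset. In a graded poset
the {\em rank} of an element is one less than the largest size of a chain ending
in it. A poset is {\em connected} if its comparability graph is. An endomorphism
of a digraph $D$ is a self-map of its vertex set $V(D)$ which sends arcs to arcs.
The complete digraph without loops on $k$ vertices is denoted $K_k$, so
$\End(K_k)$ is the symmetric group of degree $k$. For finite posets and digraphs,
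every bijective endomorphism is an automorphism. Logarithms are natural.

We use Hoeffding's inequality \cite{Hoe} in the following form. A sum of at most
$Q$ independent random variables with values in $[0,b]$ exceeds its mean by $t > 0$
or more with probability at most $\exp(-2t^2/(Qb^2))$, and the same bound holds
for deviations below the mean.
\end{termin}

\section{Cells with prescribed endomorphisms}\label{cells}

\noindent
This section describes the pieces from which our posets are assembled. Its main
result is Lemma~\ref{cell endomorphisms}, which identifies the endomorphisms of a
piece that fix its minimal and maximal elements.

Let $H$ be a positive integer and let $m = 4H + 4$. Let $F$ be the set of all
subsets of $[m]$ of odd size, ordered by inclusion. The minimal and the maximal
elements of $F$ are
\[
x_i \ = \ \{i\} \qquad \text{and} \qquad y_i \ = \ [m] \setminus \{i\},
\qquad \text{for } i \in [m],
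\]
and we call them {\em terminals}. For $\ell \in [H]$ let
\begin{align*}
A_\ell \ &= \ [4\ell - 2] \cup \{4\ell - 1\}, &
A'_\ell \ &= \ [4\ell - 2] \cup \{4\ell\}, \\
B_\ell \ &= \ [4\ell] \cup \{4\ell + 1\}, &
B'_\ell \ &= \ [4\ell] \cup \{4\ell + 2\}.
\end{align*}
None of these sets is a terminal, and all of them lie between $x_1$ and $y_m$.
Both $A_\ell$ and $A'_\ell$ are covered in $F$ by both $B_\ell$ and $B'_\ell$.
If $\ell < \ell'$, then the four sets with index $\ell$ are contained in the four
sets with index $\ell'$.

\begin{defin}\label{cell}
Let $0 \leq L \leq H$ and let $D_1, \ldots, D_L$ be digraphs. For each
$\ell \in [L]$, replace the four elements $A_\ell, A'_\ell, B_\ell, B'_\ell$ of $F$
by four disjoint copies of $V(D_\ell)$, whose elements are written
$a_v, a'_v, b_v, b'_v$, respectively, for $v \in V(D_\ell)$. The union of these
four copies is the $\ell$th {\em gadget}. Let $\pi$ send each new element to the
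set that it replaces, and every other element to itself.

Inside the $\ell$th gadget the only strict relations are
\begin{equation}\label{gadget}
\begin{aligned}
&a_v < b'_v, \quad a'_v < b'_v, \quad a'_v < b_v && \text{for } v \in V(D_\ell), \\
&a_v < b_w && \text{for every arc $(v,w)$ of } D_\ell.
\end{aligned}
\end{equation}
If $u$ and $u'$ do not belong to a common gadget, then $u < u'$ means that
$\pi(u) \subsetneq \pi(u')$. The result is the {\em full cell}
$C(D_1, \ldots, D_L)$. The corresponding {\em reduced cell} is obtained by
deleting the element $\{2,3,4\}$. By a {\em cell} we mean either of the two.
\end{defin}

\noindent
Reduced cells serve only to adjust the number of elements at the end.

\begin{lem}\label{cell graded}
A cell is a connected graded poset of height $2H + 1$, in which $u$ has rank
$(|\pi(u)| - 1)/2$. Its minimal elements are the $x_i$ and its maximal elements
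are the $y_i$. For every element $u$ and every $i \in [m]$,
\begin{equation}\label{terminals}
x_i \leq u \ \Longleftrightarrow \ i \in \pi(u), \qquad \qquad
u \leq y_i \ \Longleftrightarrow \ i \notin \pi(u).
\end{equation}
\end{lem}

\begin{proof}
If $u < u' < u''$, then $\pi(u) \subset \pi(u'')$ and the sizes of these sets
differ by at least 4. So $u$ and $u''$ are not in a common gadget, and $u < u''$.
Hence we have a poset. The equivalences~(\ref{terminals}) hold because no
terminal is in a gadget. They identify the minimal and maximal elements and show
that the cell is connected.

Suppose that $u < u''$ and $|\pi(u'')| \geq |\pi(u)| + 4$. At least six sets of
size $|\pi(u)| + 2$ lie between $\pi(u)$ and $\pi(u'')$. At most two of them have
been replaced and at most one has been deleted, so $u''$ does not cover $u$.
Thus $|\pi(\cdot)|$ increases by exactly 2 along every covering pair, which gives
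the remaining claims.
\end{proof}

\begin{lem}\label{cell endomorphisms}
The endomorphisms of the full or reduced cell $C(D_1, \ldots, D_L)$ which fix all
terminals form a monoid isomorphic to $\End(D_1) \times \cdots \times \End(D_L)$.
\end{lem}

\begin{proof}
Let $f$ be such an endomorphism. By the first equivalence in~(\ref{terminals}) we
have $\pi(u) \subseteq \pi(f(u))$ for all $u$, and by the second we have
$\pi(f(u)) \subseteq \pi(u)$. So $f$ fixes every element outside the gadgets, and
it acts on the four copies of $V(D_\ell)$ by self-maps
$\alpha, \alpha', \beta, \beta'$ of $V(D_\ell)$. The first line
of~(\ref{gadget}) forces $\alpha = \beta' = \alpha' = \beta$. The second line then
says that $\alpha \in \End(D_\ell)$. Conversely, any choice of an endomorphism of
each $D_\ell$ defines in this way an endomorphism of the cell.
\end{proof}

\section{Upper bounds for maps between cells of different scales}\label{towers}

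\noindent
We now choose the cells that will be used. The point of the choice is
Proposition~\ref{tower maps}: compared with the number of its symmetries, a tower
has very few maps into a cell of the wrong type.

\begin{assump}\label{parameters}
Until the end of Section~\ref{comparing}, an integer $s \geq 2$ and a digraph $D$
are fixed, and $q$ is a sufficiently large prime. Asymptotic notation refers to
$q \to \infty$ and may depend on $s$ and $D$. For $i \in [s]$ we let
\[
H_i = s^{2(s-i)}, \qquad \gamma_i = \tfrac{1}{4}s^{i-s}, \qquad
k_i = \lceil q^{\gamma_i} \rceil, \qquad W_i = H_i \log(k_i!).
\]
We also let $W_0 = 0$. Cells are formed with $H = H_1$, so $m$ and $F$ do not
depend on $q$.
\end{assump}

\begin{defin}
For $i \in [s]$, a cell has {\em type $i$} if it is the full or reduced cell
$C(K_{k_i}, \ldots, K_{k_i})$ with $H_i$ gadgets. The union of these gadgets is its
{\em tower}, which is a poset $T_i$ with $4H_ik_i$ elements. The cells without
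gadgets, and the full and reduced cells $C(D)$, have {\em type $0$}, and are
regarded as having no tower.
\end{defin}

\noindent
By Lemma~\ref{cell endomorphisms}, the endomorphisms of a cell of type $i \in [s]$
which fix its terminals form a group of order $e^{W_i}$. For such a cell $C$ we
have
\begin{equation}\label{sizes}
W_i \ \sim \ H_i k_i \gamma_i \log q \qquad \text{and} \qquad
\log |C| \ \sim \ \gamma_i \log q,
\end{equation}
whereas cells of type 0 have bounded size.

\begin{prop}\label{tower maps}
Let $i \in [s]$ and let $C$ be a cell of type $j \in \{0, \ldots, s\}$. The
logarithm of the number of order-preserving maps $T_i \to C$ is at most
\[
\big(4 + o(1)\big)W_i \quad \text{if } j = i, \qquad \qquad
\Big(\frac{16}{s} + o(1)\Big)W_i \quad \text{if } j \neq i.
\]
\end{prop}

\begin{proof}
For $j \leq i$ we simply count all maps. The logarithm of their number is
$4H_ik_i \log|C|$. This is $o(W_i)$ if $j = 0$. If $1 \leq j \leq i$, then it is
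$(4s^{j-i} + o(1))W_i$ by~(\ref{sizes}).

Now let $j > i$ and let $f : T_i \to C$ be order-preserving. Call a gadget $G$ of
$T_i$ {\em active} if $f$ is not constant on $G$ and $f(G)$ meets the tower of $C$.
We claim that there are at most $4H_j$ active gadgets.

Every element of a gadget of $T_i$ is below every element of each later gadget.
Let $G, G', G''$ be three gadgets in increasing order, and suppose that $u \in G$
and $u'' \in G''$ have images of the same rank. Since $f(u) \leq f(u'')$, these
images are equal, and so $f$ is constant on $G'$. Hence, for each rank, at most two
active gadgets contain an element whose image has that rank. The tower of $C$
occupies $2H_j$ ranks, and the claim follows.

A gadget which is not active is mapped either to a single element or into the
complement of the tower of $C$, which has at most $|F|$ elements. We choose for
each gadget which of the three cases applies, and then the map on it. This shows
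that the number of possible $f$ is at most
\[
3^{H_i} \cdot |C|^{H_i} \cdot |F|^{4H_ik_i} \cdot |C|^{16H_jk_i}.
\]
The first three factors are $\exp(o(W_i))$. As
$H_j\gamma_j = s^{i-j}H_i\gamma_i$, the logarithm of the last factor is
$(16s^{i-j} + o(1))W_i$, by~(\ref{sizes}).
\end{proof}

\section{Lower bounds for the support of endomorphisms}\label{supports}

\noindent
In this section cells are glued together along their terminals. We prove in
Proposition~\ref{large support} that an endomorphism of the resulting poset either
fixes all terminals or moves a large set of them. The kinds of cells play no role
here. We assume that $q > 2m$, so in particular $q \geq 17$.

\begin{defin}\label{skeleton}
For $r \in [2m]$ let $V_r = \{r\} \times \mbbF_q^2$. The sets $V_r$ are called
{\em parts} and their elements are called {\em points}. For $\bar u \in \mbbF_q^2$
and $t \in \mbbF_q$, the set
\[
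\big\{ \big(r, \ \bar u + r(t, t^2)\big) : r \in [2m] \big\}
\]
is called a {\em line}. Let $\Sigma$ be the set of lines. Two distinct points are
{\em neighbours} if some line contains both. For $i \in [m]$ we write $X_i = V_i$
and $Y_i = V_{m+i}$, and we let $X = \bigcup_i X_i$ and $Y = \bigcup_i Y_i$.
\end{defin}

\begin{lem}\label{geometry}
(i) There are $q^3$ lines, and two distinct points lie on at most one line.
Every point lies on $q$ lines and has $q$ neighbours in each other part.\\
(ii) Two distinct points outside $V_r$ have at most two common neighbours in $V_r$.
If they belong to the same part, then they have exactly one when their vectors
differ in the first coordinate, and none otherwise.
\end{lem}

\begin{proof}
A line has one point in each part. Its points in $V_r$ and $V_{r'}$, for
$r \neq r'$, have vectors with difference $(r' - r)(t,t^2)$. This determines $t$
and then $\bar u$. Part~(i) follows.

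For~(ii), let the points be $(r', \bar u')$ and $(r'', \bar u'')$. Put
$\mu = r' - r$, $\nu = r'' - r$ and $(w_1, w_2) = \bar u' - \bar u''$, and note that
$\mu, \nu \neq 0$ in $\mbbF_q$. The common neighbours in $V_r$ correspond to the
solutions $(t,t')$ of $\mu(t,t^2) - \nu(t',t'^2) = (w_1,w_2)$. The first coordinate
determines $t'$ from $t$, and the second then becomes
\[
\mu(\nu - \mu)t^2 \ + \ 2\mu w_1 t \ = \ \nu w_2 + w_1^2.
\]
If $r' \neq r''$, this is a quadratic equation. If $r' = r''$, then
$(w_1,w_2) \neq (0,0)$, and the equation has one solution if $w_1 \neq 0$ and none
if $w_1 = 0$.
\end{proof}

\begin{defin}\label{gluing}
Suppose that a cell $C_\sigma$ is given for every $\sigma \in \Sigma$. Identify the
terminals $x_i$ and $y_i$ of $C_\sigma$ with the points of $\sigma$ in $X_i$ and in
$Y_i$, respectively, and keep the cells otherwise disjoint. Let $P$ be the union
of the cells, with the union of their order relations. Let $E$ be the monoid of
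all order-preserving self-maps of $P$ which fix every point.
\end{defin}

\begin{lem}\label{glued poset}
(i) $P$ is a connected graded poset of height $2H + 1$. Its set of minimal elements
is $X$ and its set of maximal elements is $Y$.\\
(ii) If $x \in X$, $y \in Y$ and $x < y$, then $x$ and $y$ lie on a unique line
$\sigma$, and $[x,y] \subseteq C_\sigma$.\\
(iii) $E$ is the direct product, over $\sigma \in \Sigma$, of the monoids of
endomorphisms of $C_\sigma$ which fix the terminals.
\end{lem}

\begin{proof}
By Lemma~\ref{geometry}~(i), two distinct elements of $P$ lie in at most one common
cell. If $u < u' < u''$, then $u'$ is not a point, so it belongs to only one cell,
and that cell contains $u$ and $u''$ as well. Therefore $P$ is a poset, it induces
the given order on each cell, and every chain is contained in a cell. This
gives~(ii). By Lemma~\ref{cell graded} it also gives all of~(i) except
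connectedness. By Lemma~\ref{geometry}~(ii), two points of $X_1$ whose vectors
differ in the first coordinate have a common upper bound in $Y_2$. So $X_1$ lies in
one component, and every cell is connected and meets $X_1$.

Every element of $C_\sigma$ lies between two points of $\sigma$. By~(ii), each
$f \in E$ therefore maps each cell into itself. Conversely, endomorphisms of the
cells which fix the terminals combine to a member of $E$. This proves~(iii).
\end{proof}

\begin{prop}\label{large support}
If $f \in \End(P)$ fixes at least $16q$ points of $X_1$, then $f \in E$.
\end{prop}

\begin{proof}
We start with the following observation.
\begin{itemize}
\item[$(*)$] Let $i \neq j$. If $f$ fixes three neighbours in $X_i$ of a point
$y \in Y_j$, then $f(y) = y$. The same holds with the roles of $X_i$ and $Y_j$
exchanged.
\end{itemize}
Indeed, the three neighbours are below $y$, and hence below $f(y)$. An element
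outside $Y$ is greater than or equal to at most one point of $X_i$, so
$f(y) \in Y$. Now Lemma~\ref{geometry}~(ii) gives $f(y) = y$. The other statement is
dual.

Let $U, U'$ be the parts $X_1, Y_2$ in either order. Let $a$ be the number of points
of $U$ fixed by $f$, let $b = q^2 - a$, and let $b'$ be the number of points of $U'$
moved by $f$. For $z \in U'$ let $d(z)$ be the number of fixed neighbours of $z$ in
$U$. By Lemma~\ref{geometry} we have $\sum_z d(z) = aq$ and
$\sum_z d(z)(d(z) - 1) \leq a(a-1)$, so
\[
\sum_{z \in U'} \Big(d(z) - \frac{a}{q}\Big)^2 \ = \ \sum_{z \in U'} d(z)^2 - a^2
\ \leq \ aq.
\]
Replacing the set of fixed points by its complement in $U$ does not change the left
side, so the left side is also at most $bq$. By~$(*)$, every moved point $z \in U'$
has $d(z) \leq 2$. If $a \geq 4q$, then it contributes at least $a^2/(4q^2)$ to the
left side. Consequently,
\begin{equation}\label{expansion}
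b' \ \leq \ \frac{4q^3 \min(a,b)}{a^2} \qquad \text{whenever } a \geq 4q.
\end{equation}
If $a \geq 16q$, this gives $b' \leq q^2/4$. If $b \leq q^2/4$, it gives
$b' \leq 64b/(9q) \leq b/2$.

Let $b_X$ and $b_Y$ be the numbers of moved points in $X_1$ and in $Y_2$. The
hypothesis and three applications of~(\ref{expansion}) give, in turn,
$b_Y \leq q^2/4$, $b_X \leq b_Y/2$ and $b_Y \leq b_X/2$. Hence $b_X = b_Y = 0$. Now
$(*)$ shows that $f$ fixes $Y_j$ pointwise for all $j \neq 1$, then that it fixes
every $X_i$ pointwise, and finally that it fixes $Y_1$ pointwise.
\end{proof}

\section{A random distribution of the types}\label{types}

\noindent
It remains to decide which type of cell to place on each line. The choice is made
in Proposition~\ref{good types}. Every type will carry about the same total weight,
and a map that moves the lines will preserve the type on only a small part of the
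total weight.

For a large integer $n$ we use Bertrand's postulate to choose the prime $q$ with
\begin{equation}\label{choice of q}
n^{1/(3 + \gamma_1)} \ \leq \ q \ \leq \ 2n^{1/(3 + \gamma_1)}.
\end{equation}
Thus $q^3 = o(n)$ and $n \leq q^3k_1$. Fix a line $\sigma_0$. An {\em assignment} is
a map $\tau : \Sigma \to \{0, \ldots, s\}$ with $\tau(\sigma_0) = 0$. Given $\tau$,
we place the cell $C(D)$ on $\sigma_0$, a cell without gadgets on every other line
with $\tau(\sigma) = 0$, and a cell of type $\tau(\sigma)$ on every remaining line.
If all these cells are full, then $P$ has
\[
N(\tau) \ = \ N_0 + \sum_{\sigma \in \Sigma} e_{\tau(\sigma)}
\]
elements. Here $e_0 = 0$, $e_i = 4H_i(k_i - 1)$ for $i \in [s]$, and
\[
N_0 \ = \ 2mq^2 + (|F| - 2m)q^3 + 4(|V(D)| - 1).
\]

\begin{defin}\label{patterns}
For $\sigma \in \Sigma$, let $x_\sigma$ and $y_\sigma$ be the points of $\sigma$ in
$X_1$ and in $Y_m$. A {\em pattern} is a map $g$ on $X_1 \cup Y_m$ such that
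$g(X_1) \subseteq X$ and $g(Y_m) \subseteq Y$. If $g(x_\sigma)$ and $g(y_\sigma)$ lie
on a line, then that line is denoted $\sigma^g$. Otherwise $\sigma^g$ is undefined.
For an assignment $\tau$ let
\[
\Lambda(\tau) \ = \ \sum_{\sigma \in \Sigma} W_{\tau(\sigma)}.
\]
Let $\Lambda_g(\tau)$ be the same sum restricted to those $\sigma$ for which
$\sigma^g$ is defined, $\sigma^g \neq \sigma$ and $\tau(\sigma^g) = \tau(\sigma)$.
\end{defin}

\noindent
The patterns and the partial maps $\sigma \mapsto \sigma^g$ do not depend on $\tau$.
The number of patterns is
\begin{equation}\label{number of patterns}
(mq^2)^{2q^2} \ = \ \exp\big(O(q^2 \log q)\big).
\end{equation}

\begin{prop}\label{good types}
There is $c > 0$, depending only on $s$, such that for all sufficiently large $n$
some assignment $\tau$ satisfies the following:
\begin{itemize}
\item[(a)] $n \leq N(\tau) \leq n + q^3$,
\item[(b)] $\Lambda(\tau) \geq cn \log n$, and
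\item[(c)] $\Lambda_g(\tau) \leq 2\Lambda(\tau)/s$ for every pattern $g$.
\end{itemize}
\end{prop}

\begin{proof}
Let $Q = q^3 - 1$. Define $W$, and then $p_i = W/W_i$ for $i \in [s]$, by the
equation
\begin{equation}\label{choice of W}
QW \sum_{i=1}^s \frac{e_i}{W_i} \ = \ n + \frac{q^3}{2} - N_0.
\end{equation}
The right side is at most $n$ and is asymptotic to $n$. By~(\ref{sizes}) we have
$e_i/W_i \sim 4/(\gamma_i \log q)$. Together with~(\ref{choice of q}) this gives
\begin{equation}\label{size of W}
QW \ \sim \ \kappa n \log n
\end{equation}
for some $\kappa > 0$ which depends only on $s$. In particular $W \geq 1$ for large
$n$. Since $e_i \geq 2k_1$ for all $i \in [s]$, equation~(\ref{choice of W}) also
gives $\sum_i p_i \leq n/(2k_1Q) \leq 1$.

Independently for each $\sigma \neq \sigma_0$, let $\tau(\sigma) = i$ with
probability $p_i$ for $i \in [s]$, and let $\tau(\sigma) = 0$ with the remaining
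probability. All $e_i$ and $W_i$ are at most $q^{1/3}$ for large $q$. By Hoeffding's
inequality, a sum of at most $Q$ independent variables with values in
$[0, q^{1/3}]$ deviates from its mean by $Q/10$ or more with probability at most
\[
\delta \ = \ 2\exp\big(-q^{7/3}/100\big).
\]
The mean of $N(\tau)$ is $n + q^3/2$, and the mean of $\Lambda(\tau)$ is $sQW$. So,
with probability at least $1 - 2\delta$, statement~(a) holds and
\begin{equation}\label{total weight}
\Lambda(\tau) \ \geq \ \tfrac{9}{10}sQW.
\end{equation}
By~(\ref{size of W}), this inequality implies~(b) with $c = \kappa$.

Fix a pattern $g$. Form a graph on $\Sigma$ by joining $\sigma$ to $\sigma^g$
whenever the latter is defined and different from $\sigma$. No subgraph has more
edges than vertices, so every nonempty subgraph has a vertex of degree at most 2.
Hence $\Sigma$ can be partitioned into three independent sets
$\Sigma_1, \Sigma_2, \Sigma_3$.

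Fix $r \in [3]$ and condition on the values of $\tau$ outside $\Sigma_r$. Consider
a line $\sigma \in \Sigma_r \setminus \{\sigma_0\}$ with $\sigma^g$ defined and
different from $\sigma$. The type $j = \tau(\sigma^g)$ is now known. The line
$\sigma$ contributes $W_j$ to $\Lambda_g(\tau)$ if $\tau(\sigma) = j$, and nothing
otherwise. These contributions are conditionally independent. Each has mean
$p_jW_j = W$ if $j \geq 1$, and mean 0 if $j = 0$. So, except with probability at
most $\delta$, the lines of $\Sigma_r$ contribute at most
$W|\Sigma_r \setminus \{\sigma_0\}| + QW/5$. Adding over $r$, we get
\begin{equation}\label{matched weight}
\Lambda_g(\tau) \ \leq \ \tfrac{8}{5}QW
\end{equation}
with probability at least $1 - 3\delta$.

By~(\ref{number of patterns}), the number of patterns is $o(1/\delta)$. Therefore
some $\tau$ satisfies~(a), (\ref{total weight}) and, for every $g$,
(\ref{matched weight}). The last two inequalities imply~(c).
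\end{proof}

\section{Comparing automorphisms and endomorphisms}\label{comparing}

\noindent
The results of the previous sections are now combined into
Theorem~\ref{general theorem}, from which we derive
Theorems~\ref{main}--\ref{limits}.

\begin{theor}\label{general theorem}
For every $0 < \varepsilon < 1$ there are $h \in \mathbb{N}$ and $c > 0$ such that the
following holds for every digraph $D$ and all sufficiently large $n$. There are a
connected graded poset $P$ with $n$ elements and height $h$, a direct product $S$ of
symmetric groups, and a submonoid $E \cong \End(D) \times S$ of $\End(P)$ such that
\[
|S| \ \geq \ n^{cn}, \qquad
\big|\End(P) \setminus E\big| \ \leq \ |S|^{\varepsilon} \qquad \text{and} \qquad
\Aut(P) \ \cong \ \Aut(D) \times S.
\]
Moreover, $\Aut(P) \subseteq E$.
\end{theor}

\begin{proof}
Fix an integer $s > 24/\varepsilon$ and let $h = 2H_1 + 1$. Take $c$ and $\tau$ from
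Proposition~\ref{good types}, and write $\Lambda = \Lambda(\tau)$. Form $P$ from the
cells prescribed by $\tau$, using reduced cells on exactly $N(\tau) - n$ lines. This
is possible by Proposition~\ref{good types}~(a). By Lemma~\ref{glued poset}, $P$ is a
connected graded poset of height $h$ with $n$ elements. Let $E$ be as in
Definition~\ref{gluing}. Lemmas~\ref{cell endomorphisms} and~\ref{glued poset} show
that $E \cong \End(D) \times S$, where $S$ has one symmetric factor for each gadget
of each tower. Thus $|S| = e^{\Lambda} \geq n^{cn}$.

We divide $\End(P) \setminus E$ into classes by associating a pattern $g$ with each
of its members $f$. For $y \in Y_m$, choose $g(y) \in Y$ with $g(y) \geq f(y)$. For
$x \in X_1$, choose $g(x) \in X$ with $g(x) \leq f(x)$, in such a way that
$g(x) = x$ only if $f(x) = x$. This can be done because an element which is not
minimal lies above at least three minimal elements, by~(\ref{terminals}). We claim
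that $g$ has the following two properties.
\begin{itemize}
\item[(I)] For every line $\sigma$, the line $\sigma^g$ is defined. If $C_\sigma$
has a tower, then $f$ maps this tower into $C_{\sigma^g}$.
\item[(II)] At most $17q^2$ lines satisfy $\sigma^g = \sigma$.
\end{itemize}
We have $g(x_\sigma) \leq f(x_\sigma) \leq f(y_\sigma) \leq g(y_\sigma)$, and the
tower of $C_\sigma$ is contained in $[x_\sigma, y_\sigma]$. So~(I) follows from
Lemma~\ref{glued poset}~(ii). Since $f \notin E$, Proposition~\ref{large support}
shows that $g$ fixes fewer than $16q$ points of $X_1$. Hence fewer than $16q^2$ lines
satisfy $g(x_\sigma) = x_\sigma$. If $\sigma^g = \sigma$ and
$g(x_\sigma) \neq x_\sigma$, then $\sigma$ is the only line through $x_\sigma$ and
$g(x_\sigma)$, so it is determined by $x_\sigma$. There are at most $q^2$ such lines,
which proves~(II).

Now fix a pattern $g$ which is associated with at least one map, and count the maps
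$f$ associated with it. Only $O(q^3)$ elements of $P$ lie outside the towers. Their
images can be chosen in at most $n^{O(q^3)} = e^{o(\Lambda)}$ ways, because
$q^3 = o(n)$ and $\Lambda \geq cn\log n$. By~(I), the restriction of $f$ to the tower
of $C_\sigma$ is an order-preserving map into the known cell $C_{\sigma^g}$, and
Proposition~\ref{tower maps} bounds the number of such maps. By~(II) and
Proposition~\ref{good types}~(c), the lines with $\tau(\sigma^g) = \tau(\sigma)$ have
total weight
\[
\sum_{\tau(\sigma^g) = \tau(\sigma)} W_{\tau(\sigma)}
\ \leq \ \Lambda_g(\tau) + 17q^2 \max_i W_i
\ \leq \ \Big(\frac{2}{s} + o(1)\Big)\Lambda.
\]
The remaining lines have total weight at most $\Lambda$. So the logarithm of the
number of maps associated with $g$ is at most
\[
o(\Lambda) \ + \ \big(4 + o(1)\big)\Big(\frac{2}{s} + o(1)\Big)\Lambda
\ + \ \Big(\frac{16}{s} + o(1)\Big)\Lambda
\ = \ \Big(\frac{24}{s} + o(1)\Big)\Lambda,
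\]
uniformly in $g$. By~(\ref{number of patterns}) there are $e^{o(\Lambda)}$ patterns.
As $24/s < \varepsilon$, we conclude that
$|\End(P) \setminus E| \leq e^{\varepsilon\Lambda} = |S|^{\varepsilon}$ for all
sufficiently large $n$.

Finally, suppose that some automorphism $f$ is not in $E$. Its compositions with the
members of $S$ are $|S|$ distinct maps, each of which moves a point. This contradicts
the bound just proved. So $\Aut(P)$ is the group of invertible elements of $E$, which
is isomorphic to $\Aut(D) \times S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{general theorem} to a digraph $D$ with one vertex. Then
$E = \Aut(P) \cong S$. (A transposition in one factor of $S$ moves eight elements of
$P$, as was mentioned in the introduction.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
A poset with $n \geq 2$ elements has at most $n^n$ endomorphisms, and the constant
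ones are not automorphisms. So $1 - \rho(n) \geq n^{-n}$. For the poset $P$ and the
constant $c$ given by Theorem~\ref{main} with $\varepsilon = 1/2$, we have
\[
1 - \rho(n) \ \leq \ \frac{|\End(P) \setminus \Aut(P)|}{|\End(P)|}
\ \leq \ |\Aut(P)|^{-1/2} \ \leq \ n^{-cn/2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limits}]
Write $\alpha = a/b$ with integers $1 \leq a \leq b$. Start with a group of order $a$
and adjoin a new zero element $b - a$ times in succession. This gives a monoid with
$b$ elements, exactly $a$ of which are invertible. By a theorem of Hedrl\'{\i}n and
Pultr \cite{HP} (see also \cite{HN}), every finite monoid is isomorphic to the
endomorphism monoid of a finite digraph. So there is a digraph $D$ with
$|\Aut(D)| = a$ and $|\End(D)| = b$. Let $P_n$ be given by
Theorem~\ref{general theorem} with this $D$ and $\varepsilon = 1/2$. Its height does
not depend on $\alpha$, and
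\[
\frac{|\Aut(P_n)|}{|\End(P_n)|} \ = \ \frac{a|S|}{b|S| + O(|S|^{1/2})}
\ \to \ \alpha \qquad \text{as } n \to \infty. \qedhere
\]
\end{proof}

\section{Posets of a given height}\label{given height}

\noindent
We finish by showing that the exponent $\varepsilon$ in Theorem~\ref{main} cannot
tend to 0 while the height stays bounded. More precisely, the next result implies
that $h \geq 1/\varepsilon - 2$ for every height $h \geq 2$ for which the conclusion
of that theorem holds.

\begin{prop}\label{height}
If $P$ is a connected poset of height $h \geq 2$, then
\[
\big|\End(P) \setminus \Aut(P)\big| \ \geq \ \tfrac{1}{2}|\Aut(P)|^{1/(h+2)}.
\]
\end{prop}

\begin{proof}
Let $n = |P|$ and $N = |\End(P) \setminus \Aut(P)|$. Let $X$ and $Y$ be the sets of
minimal and of maximal elements, and let $I = P \setminus (X \cup Y)$. Let $u$ be the
largest number of members of $Y$ above a member of $X$, let $d$ be defined dually,
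and let $k$ be the largest size of an interval. The comparability graph on $X \cup Y$
is connected. We can specify an automorphism by choosing the image of one element of
$X \cup Y$, then proceeding along a spanning tree of this graph, and finally choosing
the image of each member of $I$ inside a known interval. Hence
\begin{equation}\label{upper bound}
|\Aut(P)| \ \leq \ n \cdot u^{|Y|} \cdot d^{|X|} \cdot k^{|I|}.
\end{equation}
The constant maps show that $N \geq n$. Choose $x \in X$ below $u$ members of $Y$.
Sending all of $P \setminus Y$ to $x$, and $Y$ arbitrarily to these $u$ elements,
gives an endomorphism. It is not injective, because $h \geq 2$. So $N \geq u^{|Y|}$,
and dually $N \geq d^{|X|}$.

The set $I$ is nonempty and is a union of $h - 1$ antichains, so it contains an
antichain $A$ with $|I| \leq (h-1)|A|$. Let $[x,y]$ be an interval of size $k$. Send
$A$ arbitrarily into $[x,y]$, send every element strictly below a member of $A$ to
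$x$, and send all other elements to $y$. This gives $k^{|A|}$ endomorphisms. If one
of them is bijective, then $|A| = k - 2$, and exactly $|A|! \leq k^{|A|}/2$ of them
are bijective. In any case $k^{|A|} \leq 2N$. Now~(\ref{upper bound}) gives
$|\Aut(P)| \leq N^3(2N)^{h-1} \leq (2N)^{h+2}$.
\end{proof}

\end{document}
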